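\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dy}{\mathbb{D}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp polynomial decay for unbounded semigroups}
\author{Claude}
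\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the worst possible decay rate for smooth orbits of a $C_0$-semigroup, not necessarily bounded, whose resolvent grows polynomially in the right half-plane. Nothing is assumed about the Banach space $X$. The rate is given by the norms of the $X$-valued discrete Fourier transforms. It is attained on a subspace of $L^2(0,1;X)$, and on $X$ itself if $X=L^r(0,1)$ with $1<r<\infty$. This strengthens a theorem of Deng, Rozendaal and Veraar and shows that their exponent is optimal for all parameters. We also answer their endpoint question in the negative, and we find the exact growth rate at the endpoint.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Let $A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space $X$, so that $u(t)=T(t)x$ solves
\[
\dot u(t)=Au(t)\quad(t\ge0),\qquad u(0)=x.
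\]
We ask how fast $u$ must decay for smooth $x$, if all that is known is that the closure of $\C_+:=\{\lambda\in\C\mid\Real\lambda>0\}$ lies in the resolvent set of $A$ and that
\begin{equation}\label{eq:res}
\|R(\lambda,A)\|_{\La(X)}\lesssim(1+|\lambda|)^\beta\quad(\lambda\in\overline{\C_+})
\end{equation}
for some $\beta>0$. Here $R(\lambda,A):=(\lambda-A)^{-1}$, and it makes no difference whether \eqref{eq:res} is imposed on $\C_+$ or on its closure. The semigroup itself may grow exponentially. Problems without an a priori bound on the semigroup occur, for instance, for wave equations whose damping changes sign; see \cite{DRV,RV} for this and other motivation.

We measure smoothness by the fractional domains $D((-A)^\sigma)$ and by the real interpolation spaces $D_A(\sigma,q):=(X,D(A^l))_{\sigma/l,q}$, where $l>\sigma>0$ and $q\in[1,\infty]$. They are related by
\begin{equation}\label{eq:incl}
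D_A(\sigma,1)\subseteq D((-A)^\sigma)\subseteq D_A(\sigma,\infty).
\end{equation}

\subsection{Previous work}

The first decay rates under \eqref{eq:res} are due to B\'atkai, Engel, Pr\"uss and Schnaubelt \cite{BEPS}. Rozendaal and Veraar \cite{RV} brought in the Fourier type of $X$, and Santana and Carvalho \cite{SC24} reduced an $\varepsilon$-loss in \cite{RV} to a logarithm. Our starting point is the following theorem of Deng, Rozendaal and Veraar \cite[Theorem 1.1]{DRV}. If $X$ has Fourier type $p\in[1,2]$ and $\rho\ge0$, then
\begin{equation}\label{eq:DRV}
\|T(t)x\|_X\lesssim t^{-\rho}\|x\|_{D_A(\tau,p)}\quad(t\ge1),\qquad\tau=(\rho+1)\beta+\tfrac1p-\tfrac1{p'}.
\end{equation}
For $\rho>0$ one may replace $D_A(\tau,p)$ by $D_A(\tau,\infty)$. For $\rho=0$ one may replace it by $D((-A)^\tau)$, provided that $p>1$ and that $X$ has Hardy--Littlewood type $p$ or Hardy--Littlewood cotype $p'$. The case $\rho>0$ was extended to regularly varying resolvent bounds in \cite{SC25}.

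Two issues are left open in \cite[Section 1.3]{DRV}. The exponent $\tau$ is shown there to be sharp only for $p=2$ and $\rho=0$, by an example of Wrobel \cite{Wrobel}, and in the limit $\beta\to0$, by an example of Arendt (see \cite[Example 5.1.11]{ABHN} and \cite{WW}). Moreover, it is asked whether Fourier type $p$ alone suffices for the estimate on $D((-A)^\tau)$ when $\rho=0$. This is the remaining case of a question from \cite{RV}.

For bounded semigroups the rates are better. Batty and Duyckaerts \cite{BD} proved that then
\begin{equation}\label{eq:BD}
\|T(t)(-A)^{-\sigma}\|_{\La(X)}\lesssim(\log(t)/t)^{\sigma/\beta}\quad(t\ge2).
\end{equation}
Borichev and Tomilov \cite{BT} removed the logarithm on Hilbert spaces, and they constructed a Banach space on which it is needed.

\subsection{Main results}

For $N$ a power of two, let $\kappa_X(N)$ be the norm on $\ell^2_N(X)$ of the discrete Fourier transform
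\[
(F_Nx)_j:=N^{-1/2}\sum_{n=0}^{N-1}e^{2\pi ijn/N}x_n\quad(0\le j<N).
\]
These norms are classical in Banach space theory \cite{Bourgain,PW}. For real $s\ge1$ set $\kappa_X(s):=\kappa_X(N)$, where $N$ is the least power of two with $N\ge s$. By Lemma \ref{lem:kappa}, the limit
\[
\delta_X:=\lim_{s\to\infty}\frac{2\log\kappa_X(s)}{\log s}\in[0,1]
\]
exists, and $\kappa_X(s)^2\ge s^{\delta_X}$. Our main result says that $\kappa_X$ determines the decay rate up to constants.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space and let $\beta>0$.
\begin{enumerate}
\item Let $A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$ and satisfy \eqref{eq:res}. Then, for each $\sigma>\beta+\delta_X$,
\begin{equation}\label{eq:upper}
\|T(t)\|_{\La(D_A(\sigma,\infty),X)}\lesssim\kappa_X(t^{1/\beta})^2\,t^{1-\sigma/\beta}\quad(t\ge1).
\end{equation}
\item There exist a closed subspace $Y$ of $L^2(0,1;X)$ and a polynomially bounded $C_0$-semigroup on $Y$ satisfying \eqref{eq:res} such that, for each $\sigma>0$,
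\begin{equation}\label{eq:lower}
\|T(t)\|_{\La(D_A(\sigma,1),Y)}\gtrsim\kappa_X(t^{1/\beta})^2\,t^{1-\sigma/\beta}\quad(t\ge1).
\end{equation}
If $X=L^r(0,1)$ with $r\in(1,\infty)$, then one may take $Y=X$.
\end{enumerate}
\end{theorem}

The two parts are proved as Theorems \ref{thm:upper} and \ref{thm:lower}, for a class of resolvent bounds that includes those in \cite{SC25}.

One has $\kappa_Y\le\kappa_X$ in (2), so the two bounds match. For $\sigma\le\beta+\delta_X$ the right-hand side of \eqref{eq:lower} is bounded below, so (1) covers the whole range in which there is decay. Some enlargement of $X$ is unavoidable in (2), because every $C_0$-semigroup on $L^\infty$ has a bounded generator \cite{Lotz}.

Fourier type $p$ implies $\kappa_X(s)^2\lesssim s^{1/p-1/p'}$. Hence (1) contains the case $\rho>0$ of \cite[Theorem 1.1]{DRV}. It is strictly stronger: for each $p\in(1,2]$, Remark \ref{rem:example} gives a space on which (1) yields $t^{-\rho}\log(t)^2$ for data in $D_A(\tau,\infty)$, whereas \eqref{eq:DRV} yields at best $t^{-\rho+\varepsilon}$.

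By (2), for given $\rho>0$ and $\delta\ge0$, the rate $t^{-\rho}$ holds on $D((-A)^{(\rho+1)\beta+\delta})$ for all semigroups satisfying \eqref{eq:res} on all closed subspaces of $L^2(0,1;X)$ if and only if $\kappa_X(s)^2\lesssim s^\delta$. In particular, $\tau$ in \eqref{eq:DRV} is optimal for all $p$, $\beta$ and $\rho$. For $\rho>0$ this appears to be new even on Hilbert spaces. If $X$ has Rademacher type $p$ and cotype $q$, then one may take $\delta=2(\frac1p-\frac1q)$, and the spaces $L^r$ show that the factor $2$ cannot be lowered.

Our second result concerns the endpoint $\rho=0$.

\begin{theorem}\label{thm:end}
Let $p\in[1,2]$ and $\beta>0$, and set $\tau:=\beta+\frac1p-\frac1{p'}$.
\begin{enumerate}
\item Let $A$ generate a $C_0$-semigroup on a space $X$ with Fourier type $p$, and suppose that \eqref{eq:res} holds. Then, for $q\in[p,\infty]$ and $t\ge1$,
\begin{equation}\label{eq:end}
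\|T(t)\|_{\La(D_A(\tau,q),X)}\lesssim t^{\frac1p-\frac1q},\qquad\|T(t)(-A)^{-\tau}\|_{\La(X)}\lesssim t^{\frac1p-\frac1{p'}}.
\end{equation}
If in addition $p>1$ and $X$ has Hardy--Littlewood cotype $p'$, then
\[
\sup_{t\ge1}\|T(t)\|_{\La(D_A(\tau,p'),X)}<\infty.
\]
\item On $X=\ell^p(\ell^{p'})$, which has Fourier type $p$, there is a $C_0$-semigroup satisfying \eqref{eq:res} for which both inequalities in \eqref{eq:end} can be reversed, for all $q\in[p,\infty]$ and $t\ge1$.
\end{enumerate}
\end{theorem}

So the question in \cite{DRV} has a negative answer for every $p<2$. On the other hand, for $X=L^r$ with $r>2$, part (1) enlarges the space of initial data in \eqref{eq:DRV} from $D_A(\tau,r')$ to $D_A(\tau,r)$. This completes the picture on $L^r$.

\begin{corollary}\label{cor:Lr}
Let $r\in(1,\infty)$, $q\in[1,\infty]$, $\beta,\sigma>0$ and $\rho\ge0$, and set $\tau:=(\rho+1)\beta+|\frac1r-\frac1{r'}|$. The estimate
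\[
\|T(t)x\|_{L^r}\lesssim t^{-\rho}\|x\|_{D_A(\sigma,q)}\quad(t\ge1)
\]
holds for every $C_0$-semigroup on $L^r(0,1)$ satisfying \eqref{eq:res} if and only if $\sigma>\tau$, or $\sigma=\tau$ and $\rho>0$, or $\sigma=\tau$ and $q\le r$.
\end{corollary}

As a by-product, Theorem \ref{thm:bounded} shows that the logarithm in \eqref{eq:BD} is needed on $L^r(0,1)$ for all $r\in(1,\infty)\setminus\{2\}$. It also shows that the theorem of Weis and Wrobel \cite{WW} for $\beta=0$ is sharp on these spaces.

We do not know whether one may take $Y=X$ in Theorem \ref{thm:main} for $X=L^1(0,1)$. Nor do we know whether $\delta_X$ can be smaller than the infimum of $\frac1p-\frac1{p'}$ over the Fourier types $p$ of $X$.

\subsection{The strategy of the proof}

For the upper bounds we write $T(t)$ as a contour integral in which the resolvent stands between two Laplace transforms of short pieces of the semigroup. One of these acts on $x$ and the other on a functional, and each costs a factor $\kappa_X(N)$ at frequency $N$. Pairing an orbit with a dual orbit is familiar from proofs of the Gearhart--Pr\"uss theorem and its Banach space versions (see \cite{ABHN,WW}), and contours adapted to the resolvent bound are used in \cite{BD}. No Besov spaces or multiplier theorems are needed.

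Like the examples of Zabczyk \cite{Zabczyk} and Wrobel \cite{Wrobel}, ours are direct sums of blocks placed at increasing frequencies. Each block is a tensor product. The first factor is a weighted shift on band-limited functions, whose resolvent is of size $K$ and which amplifies some vector by $K$ at a time as late as $K$. The second factor moves a trigonometric polynomial with about $N$ frequencies through a chain of slowly changing norms. The resolvent essentially acts on one frequency at a time, and on a single frequency these norms are equivalent. The semigroup acts on all frequencies together, and it gains the factor $\kappa_X(N)^2$.

\subsection{Organization}

Section \ref{sec:prelim} contains the background material. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Theorem \ref{thm:end} and Corollary \ref{cor:Lr} are proved in Section \ref{sec:end}. Section \ref{sec:bounded} treats bounded semigroups and bounded resolvents.

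\subsection{Notation and terminology}

Banach spaces are complex and nonzero. We write $\Dy:=\{1,2,4,\ldots\}$ and $\jb{s}:=1+|s|$, and $p'$ is the conjugate exponent of $p$. The circle $\T=\R/2\pi\Z$ carries normalized measure. By $\Pi_u$ we denote a Poisson random variable with mean $u$. The symbols $\lesssim$, $\gtrsim$ and $\eqsim$ stand for inequalities up to positive constants that do not depend on the running variables.

\section{Preliminaries}\label{sec:prelim}

Here we record the properties of $\kappa_X$, of interpolation spaces and of tensor products that will be used below.

\subsection{The Fourier transform}

Let $\wh f(\xi):=\int_\R e^{-i\xi s}f(s)\,\ud s$. A space $X$ has \emph{Fourier type} $p\in[1,2]$ if $\|\wh f\|_{L^{p'}(\R;X)}\lesssim\|f\|_{L^p(\R;X)}$. This property passes to $X^*$, and it holds for $L^p$, $L^{p'}$ and $\ell^p(\ell^{p'})$; see \cite[Section 2.4]{HNVW1}.

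For $p\in(1,2]$ and $\delta=\frac1p-\frac1{p'}$, the space $X$ has \emph{Hardy--Littlewood cotype} $p'$ if $\|\wh f\|_{L^{p'}(\R;X)}\lesssim\||\cdot|^\delta f\|_{L^{p'}(\R;X)}$; see \cite{DV}. By duality, this implies
\begin{equation}\label{eq:HL}
\||\cdot|^{-\delta}\wh g\|_{L^p(\R;X^*)}\lesssim\|g\|_{L^p(\R;X^*)},
\end{equation}
which is \emph{Hardy--Littlewood type} $p$ for $X^*$. By the scalar Hardy--Littlewood inequality and Fubini's theorem, $L^r$ has Hardy--Littlewood cotype $r$ for $r\in[2,\infty)$.

We need the following sampling inequalities of Marcinkiewicz--Zygmund type.

\begin{lemma}\label{lem:sample}
Let $f(\theta)=\sum_{|n|<N}e^{in\theta}y_n$ with $y_n\in X$. Set $\theta_j:=2\pi j/N$ and $[f]^2:=\frac1N\sum_{j=0}^{N-1}\|f(\theta_j)\|^2$. Then $[f]\le4\|f\|_{L^2(\T;X)}$. If $y_n=(1-|n|/N)u_n$ for an $N$-periodic sequence $(u_n)_{n\in\Z}$, then $f(\theta_j)=\sum_{n=0}^{N-1}e^{in\theta_j}u_n$ and $\|f\|_{L^2(\T;X)}\le[f]$.
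\end{lemma}

\begin{proof}
The Fej\'er kernel $\varphi_N(\theta)=\sum_{|n|<N}(1-|n|/N)e^{in\theta}$ is nonnegative with mean one. Moreover, $\frac1N\sum_j\varphi_N(\theta-\theta_j)=1$ and $\frac1N\sum_j\varphi_{2N}(\theta-\theta_j)\le2$. Since $f=(2\varphi_{2N}-\varphi_N)*f$, the Cauchy--Schwarz inequality gives $[f]^2\le3\cdot5\|f\|_{L^2}^2$.

In the periodic case, the formula for $f(\theta_j)$ follows by pairing $n$ with $n-N$. A comparison of coefficients then shows that $f=\frac1N\sum_j\varphi_N(\cdot-\theta_j)f(\theta_j)$, and Jensen's inequality gives $\|f\|_{L^2}\le[f]$.
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $N,N'\in\Dy$.
\begin{enumerate}
\item $1\le\kappa_X(N)\le\sqrt N$ and $\kappa_X(N)\le\kappa_X(NN')\le\kappa_X(N)\kappa_X(N')$. Hence $\delta_X$ exists and $\kappa_X(N)^2\ge N^{\delta_X}$.
\item $\kappa_{X^*}=\kappa_X$, and $\kappa_Y\le\kappa_X$ for closed subspaces $Y$ of $L^2(0,1;X)$.
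\item If $X$ has Fourier type $p$, then $\kappa_X(N)\lesssim N^{1/p-1/2}$. If $X$ has type $p$ and cotype $q$, then $\kappa_X(N)\lesssim N^{1/p-1/q}$.
\item $\|\wh f\|_{L^2(-N,N;X)}\le9\kappa_X(N)\|f\|_\infty$ for all $f\in C_c((0,1);X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One has $\kappa_X(1)=1$ and $\|(F_Nx)_j\|\le\|x\|_{\ell^2_N(X)}$. Sequences supported on the multiples of $N'$ show that $\kappa_X(N)\le\kappa_X(NN')$. Up to permutations of the coordinates, $F_{NN'}$ is the product of $F_N\otimes I$, a diagonal unitary matrix and $I\otimes F_{N'}$ \cite{CT}. This gives submultiplicativity, and Fekete's lemma gives the last assertion.

(2) Use the symmetry of the matrix $F_N$, and Fubini's theorem.

(3) Let $f(\theta):=\sum_{n=0}^{N-1}e^{in\theta}x_n$. Fourier type, applied to $\sum_n\ind_{[n,n+1)}x_n$, yields $\|f\|_{L^{p'}(\T;X)}\lesssim\|x\|_{\ell^p}$. By Lemma \ref{lem:sample},
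\[
\|F_Nx\|_{\ell^2}=[f]\lesssim\|x\|_{\ell^p}\le N^{1/p-1/2}\|x\|_{\ell^2}.
\]
The second claim is Kwapie\'n's argument \cite{Kwapien}. The complex Gaussian sums with coefficients $x$ and $F_Nx$ have the same distribution, so $\|F_Nx\|_{\ell^q}\lesssim\|x\|_{\ell^p}$, and H\"older's inequality applies.

(4) For $n\in\Z$ and $\eta\in[0,1)$,
\[
\wh f(n+\eta)=\int_0^{2\pi/N}e^{-i(n+\eta)s}\sum_{j=0}^{N-1}e^{-in\theta_j}\big(e^{-i\eta\theta_j}f(s+\theta_j)\big)\,\ud s.
\]
So the $\ell^2$ norm of $\wh f(n+\eta)$ over $N$ consecutive integers $n$ is at most $2\pi\kappa_X(N)\|f\|_\infty$. Square this, add two such ranges of $n$, and integrate over $\eta$.
\end{proof}

\begin{remark}\label{rem:example}
For $r\in[1,2]$, interpolation between $r=1$ and $r=2$ gives $\kappa_{L^r}(N)\le N^{1/r-1/2}$, and $N$ disjointly supported unit vectors give equality. By duality, $\kappa_{L^r(0,1)}(N)^2=N^{|1/r-1/r'|}$ for all $r\in[1,\infty]$. Comparison with $\ell^2_d$ also shows that $\kappa_{\ell^r_d}(N)=\min(N,d)^{1/r-1/2}$ for $r\le2$ and $d\in\Dy$.

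Now let $p\in(1,2]$ and $1/r_k:=1/p+\log_2(k)/k$, and let $X$ be the $\ell^2$-sum of the spaces $\ell^{r_k}_{2^k}$ over all large $k$. For large $m$,
\[
\kappa_X(2^m)=\sup_k2^{\min(m,k)(1/r_k-1/2)}=m\,2^{m(1/p-1/2)}.
\]
Hence $X$ does not have Fourier type $p$. For $\rho>0$ and $\sigma=(\rho+1)\beta+\frac1p-\frac1{p'}$, the rate in \eqref{eq:upper} is $t^{-\rho}\log(t)^2$ as $t\to\infty$.
\end{remark}

\subsection{Interpolation spaces}

Let $A$ be a generator satisfying \eqref{eq:res}. Then $-A$ is invertible and sectorial, and we refer to \cite{Haase} for its fractional powers and for \eqref{eq:incl}. For $l\in\N$, $N\in\Dy$ and $x\in X$, set
\[
\Ka_l(N,x):=\inf\{\|x-y\|_X+N^{-l}\|y\|_{D(A^l)}\mid y\in D(A^l)\}.
\]
Let $0<\sigma<l$. The discrete $K$- and $J$-methods (see \cite{Triebel}) give
\begin{align}
\|x\|_{D_A(\sigma,q)}&\eqsim\big\|\big(N^\sigma\Ka_l(N,x)\big)_{N\in\Dy}\big\|_{\ell^q},\label{eq:K}\\
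\Big\|\sum_{N\in\Dy}x_N\Big\|_{D_A(\sigma,q)}&\lesssim\big\|\big(N^\sigma\|x_N\|_X+N^{\sigma-l}\|A^lx_N\|_X\big)_{N\in\Dy}\big\|_{\ell^q},\label{eq:J}
\end{align}
the latter for finite sums with $x_N\in D(A^l)$.

The vectors $x_\nu:=(\nu R(\nu,A))^lx\in D(A^l)$ converge to $x$ in $X$ as $\nu\to\infty$, and $\Ka_l(N,x_\nu)\lesssim\Ka_l(N,x)$ uniformly in $N$ and $\nu\ge1$. So when bounding $\|T(t)x\|_X$ in terms of the numbers $\Ka_l(N,x)$, we may assume that $x\in D(A^l)$.

\subsection{Tensor products and direct sums}\label{subsec:tensor}

Let $Z$ be a finite-dimensional Banach space and $H$ a separable Hilbert space. Identify $H$ with the closed span in $L^2(\Omega)$ of independent standard complex Gaussian variables, where $\Omega=(0,1)$, and give $Z\otimes H$ the norm of $L^2(\Omega;Z)$. Then
\[
\|z\otimes h\|=\|z\|\,\|h\|,\qquad\|S\otimes B\|\le\|S\|\,\|B\|
\]
for $S\in\La(Z,Z')$ and $B\in\La(H)$, by the ideal property of Gaussian sums. By the Kahane--Khintchine inequality, the norm of $L^r(\Omega;Z)$ is an equivalent norm on $Z\otimes H$, with constants that depend only on $r\in(1,\infty)$. For both facts see \cite[Chapter 6]{HNVW2}.

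The orthogonal projection onto $H$ is bounded on $L^r(\Omega)$. Suppose that $Z$ is the range of a projection of norm at most $C$ on $L^r(0,1)$. Tensoring the two projections, we see that $Z\otimes H$ is isomorphic to a complemented subspace of $L^r(0,1)$, with constants that depend only on $r$ and $C$.

Let $(A_\iota)_\iota$ be a countable family of bounded operators on Banach spaces $Y_\iota$, with $\|e^{tA_\iota}\|\le Ce^{\omega t}$ for all $\iota$ and $t\ge0$, and let $r\in[1,\infty)$. Then $T(t):=\bigoplus_\iota e^{tA_\iota}$ is a $C_0$-semigroup on the $\ell^r$-sum $Y$ of the $Y_\iota$. Its generator satisfies $\|R(\lambda,A)\|=\sup_\iota\|R(\lambda,A_\iota)\|$ whenever the supremum is finite. If $Y$ is isomorphic to a complemented subspace of $X$, then we obtain a semigroup on $X$ by using $e^{-t}I$ on a complement. This preserves all the resolvent bounds and lower bounds considered below.

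\section{Polynomial stability on general Banach spaces}\label{sec:upper}

In this section we prove the first part of Theorem \ref{thm:main}. Throughout, $A$ generates a $C_0$-semigroup on $X$, and
\begin{equation}\label{eq:resM}
\|R(\lambda,A)\|_{\La(X)}\lesssim M(|\lambda|)\quad(\lambda\in\overline{\C_+})
\end{equation}
for a nondecreasing $M:[0,\infty)\to[1,\infty)$ with $M(s)\lesssim\jb{s}^\beta$. We fix an integer $l>\beta+1$.

For $\psi\in C_c^\infty(0,\frac12)$, define an entire operator-valued function by
\[
\Phi_\psi(\lambda)x:=\int_0^\infty\psi(s)e^{-\lambda s}T(s)x\,\ud s\quad(x\in X).
\]
Integration by parts gives
\begin{equation}\label{eq:parts}
\lambda\Phi_\psi(\lambda)x=\Phi_{\psi'}(\lambda)x+\Phi_\psi(\lambda)Ax\quad(x\in D(A)).
\end{equation}
Fix $\phi\in C_c^\infty(0,\frac12)$ with integral one, and let $\phi_k(s):=s^k\phi(s)$. For $x\in X$, $x^*\in X^*$ and $\xi\in\R$, set
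\[
a_x(\xi):=\sum_{k=0}^\infty\frac{\|\Phi_{\phi_k}(i\xi)x\|}{k!},\qquad b_{x^*}(\xi):=\sum_{k=0}^\infty\frac{\|\Phi_{\phi_k}(i\xi)^*x^*\|}{k!}.
\]
All our upper bounds come from the following inequality.

\begin{proposition}\label{prop:master}
There is a $c>0$ such that
\[
|\langle T(t)x,x^*\rangle|\lesssim\int_\R M(|\xi|)e^{-ct/M(|\xi|)}a_x(\xi)b_{x^*}(\xi)\,\ud\xi
\]
for all $t\ge1$, $x\in D(A^l)$ and $x^*\in X^*$.
\end{proposition}

\begin{proof}
The function $h:=\phi*\phi*\ind_{(0,\infty)}$ equals $1$ on $[1,\infty)$. For large $\Real\lambda$, the Laplace transform of $t\mapsto h(t)T(t)x$ is $\Phi_\phi(\lambda)R(\lambda,A)\Phi_\phi(\lambda)x$. On each vertical strip $\Phi_\phi$ is bounded, and $\|\Phi_\phi(\lambda)x\|=O(|\lambda|^{-l})$ by \eqref{eq:parts}. Hence, for $t\ge1$,
\begin{equation}\label{eq:contour}
T(t)x=\frac1{2\pi i}\int_\Gamma e^{\lambda t}\Phi_\phi(\lambda)R(\lambda,A)\Phi_\phi(\lambda)x\,\ud\lambda,
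\end{equation}
where $\Gamma$ is a vertical line far to the right.

Let $M_0(\xi):=\max(1,\|R(i\xi,A)\|)$. The function $1/M_0$ is $1$-Lipschitz, because $\|R(i\xi,A)\|^{-1}$ is the infimum of $\|(i\xi-A)y\|$ over unit vectors $y\in D(A)$. A Neumann series gives $\|R(i\xi-u,A)\|\le2M_0(\xi)$ for $0\le u\le1/(2M_0(\xi))$. Since $l>\beta+1$, Cauchy's theorem lets us replace $\Gamma$ in \eqref{eq:contour} by the Lipschitz curve $\xi\mapsto i\xi-1/(2M_0(\xi))$.

Finally, $\Phi_\phi(i\xi-u)=\sum_k\frac{u^k}{k!}\Phi_{\phi_k}(i\xi)$. So on this curve $\|\Phi_\phi(\lambda)x\|\le a_x(\xi)$ and $\|\Phi_\phi(\lambda)^*x^*\|\le b_{x^*}(\xi)$. Pair \eqref{eq:contour} with $x^*$ and use that $M_0(\xi)\lesssim M(|\xi|)$.
\end{proof}

The next lemma transfers Fourier inequalities to $a_x$ and $b_{x^*}$.

\begin{lemma}\label{lem:ab}
Let $r\in[1,\infty]$ and $\gamma,\sigma\ge0$, and let $v:\R\to[0,\infty)$ be measurable. Consider the inequality
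\begin{equation}\label{eq:generic}
\|v\wh f\|_{L^r(\R;E)}\le\gamma\|f\|_\infty\quad(f\in C_c((0,1);E)).
\end{equation}
If it holds for $E=X$, then $\||\cdot|^\sigma va_x\|_{L^r}\lesssim\gamma\|x\|_{D((-A)^\sigma)}$. If it holds for $E=X^*$, then $\|vb_{x^*}\|_{L^r}\lesssim\gamma\|x^*\|$. The implicit constants do not depend on $r$, $v$ or $\gamma$.
\end{lemma}

\begin{proof}
For $y\in X$ and $u>0$, \eqref{eq:parts} gives
\[
(i\xi-u)\Phi_\psi(i\xi)R(u,A)y=R(u,A)\Phi_{\psi'}(i\xi)y-\Phi_\psi(i\xi)y.
\]
For $\theta\in(0,1)$, insert this into $(-A)^{-\theta}=\frac{\sin\pi\theta}{\pi}\int_0^\infty u^{-\theta}R(u,A)\,\ud u$. Since $\sup_{u>0}\|R(u,A)\|<\infty$ and $\int_0^\infty u^{-\theta}|i\xi-u|^{-1}\ud u\eqsim|\xi|^{-\theta}$, we get
\[
|\xi|^\theta\|\Phi_\psi(i\xi)(-A)^{-\theta}y\|\lesssim\|\Phi_\psi(i\xi)y\|+\|\Phi_{\psi'}(i\xi)y\|.
\]
This is trivially true for $\theta=0$ as well. Write $\sigma=n+\theta$ with $n$ an integer and $\theta\in[0,1)$. Applying \eqref{eq:parts} $n$ times, and then the last estimate, we find
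\[
|\xi|^\sigma\|\Phi_\psi(i\xi)x\|\lesssim\sum_{j=0}^n\big(\|\Phi_{\psi^{(j)}}(i\xi)y_j\|+\|\Phi_{\psi^{(j+1)}}(i\xi)y_j\|\big),\qquad y_j:=(-A)^{\sigma-j}x.
\]
Each $\Phi_\psi(i\cdot)y$ is the Fourier transform of $\psi T(\cdot)y\in C_c((0,1);X)$. Take $\psi=\phi_k$, apply \eqref{eq:generic}, and sum over $k$ using $\|\phi_k\|_{C^{n+1}}\lesssim(k+1)^{n+1}$. This proves the first claim.

The function $g:=\psi T(\cdot)^*x^*$ is only weak$^*$ continuous. However, for a standard mollifier $\eta_\varepsilon$ and small $\varepsilon$, the weak$^*$ convolution $\eta_\varepsilon*g$ belongs to $C_c((0,1);X^*)$. Its supremum norm is $\lesssim\|\psi\|_\infty\|x^*\|$, and its Fourier transform is $\wh\eta(\varepsilon\xi)\Phi_\psi(i\xi)^*x^*$. The second claim follows from \eqref{eq:generic}, Fatou's lemma and summation over $k$.
\end{proof}

Let $I_1:=[-1,1]$, and $I_N:=\{\xi\mid N/2<|\xi|\le N\}$ for $N\in\Dy\setminus\{1\}$. Apply Lemma \ref{lem:ab} with $v=\ind_{I_N}$ and $\sigma\in\{0,l\}$, and note that $a_x\le a_{x-y}+a_y$. By parts (2) and (4) of Lemma \ref{lem:kappa},
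\begin{equation}\label{eq:ab2}
\|a_x\|_{L^2(I_N)}\lesssim\kappa_X(N)\Ka_l(N,x),\qquad\|b_{x^*}\|_{L^2(I_N)}\lesssim\kappa_X(N)\|x^*\|.
\end{equation}
In the same way, if $X$ has Fourier type $p$, then
\begin{equation}\label{eq:abp}
\|a_x\|_{L^{p'}(I_N)}\lesssim\Ka_l(N,x),\qquad\|b_{x^*}\|_{L^{p'}(\R)}\lesssim\|x^*\|.
\end{equation}

To obtain an explicit rate we assume that, for some $\alpha\in(0,\beta]$,
\begin{equation}\label{eq:M}
(s/s')^\alpha\lesssim M(s)/M(s')\lesssim(s/s')^\beta\quad(s\ge s'\ge1).
\end{equation}
Let $N_t$ be the least $N\in\Dy$ with $M(N)\ge t$. Then $M(N_t)\eqsim t$ for $t\ge1$. If $M(s)=\jb{s}^\beta$, then $N_t\eqsim t^{1/\beta}$ and $\kappa_X(N_t)\eqsim\kappa_X(t^{1/\beta})$. So the next theorem contains the first part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:upper}
Suppose that \eqref{eq:resM} holds. Then, for $t\ge1$ and $x\in X$,
\begin{equation}\label{eq:sum}
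\|T(t)x\|_X\lesssim\sum_{N\in\Dy}\kappa_X(N)^2M(N)e^{-ct/M(N)}\Ka_l(N,x).
\end{equation}
If $M$ satisfies \eqref{eq:M} and $\sigma>\beta+\delta_X$, then
\[
\|T(t)\|_{\La(D_A(\sigma,\infty),X)}\lesssim\kappa_X(N_t)^2\,t\,N_t^{-\sigma}\quad(t\ge1).
\]
\end{theorem}

\begin{proof}
For \eqref{eq:sum} we may assume that $x\in D(A^l)$. Split the integral in Proposition \ref{prop:master} over the sets $I_N$, and use the Cauchy--Schwarz inequality and \eqref{eq:ab2}.

For the second claim take $l>\sigma$ and $\|x\|_{D_A(\sigma,\infty)}\le1$, so that $\Ka_l(N,x)\lesssim N^{-\sigma}$. Divide the terms in \eqref{eq:sum} by $\kappa_X(N_t)^2tN_t^{-\sigma}$, and use Lemma \ref{lem:kappa}(1) and \eqref{eq:M}. For $k\ge0$, the term with $N=2^kN_t$ becomes $\lesssim\kappa_X(2^k)^22^{k(\beta-\sigma)}$. This is summable because $\sigma>\beta+\delta_X$. The term with $N=2^{-k}N_t$ becomes $\lesssim2^{k\sigma}\exp(-c'2^{k\alpha})$ for some $c'>0$, which is summable too.
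\end{proof}

\section{Sharpness of the decay rate}\label{sec:lower}

We now prove the second part of Theorem \ref{thm:main}. We construct the two factors of a block separately, beginning with the Hilbertian one.

\begin{lemma}\label{lem:hilbert}
Let $K\ge1$ and $t_0\in[\sqrt K,K]$. There exist a separable Hilbert space $H$ and $B\in\La(H)$ such that, with absolute constants,
\[
\|B\|\lesssim1,\qquad\|e^{tB}\|\le\jb{t}^2e^{-t/K},\qquad\|R(\mu,B)\|\lesssim K,\qquad\|e^{t_0B}\|\gtrsim K
\]
for all $t\ge0$ and $\mu\in\overline{\C_+}$.
\end{lemma}

\begin{proof}
Set
\[
w(s):=\min\big(1,K^{-1/2}\jb{s}\big)\max\big(1,K^{1/2}\jb{s-t_0}^{-1}\big)\quad(s\in\R).
\]
Then $w(0)=K^{-1/2}$, $w(t_0)=K^{1/2}$, and $w(s+t)\le\jb{t}^2w(s)$ for all $s,t\in\R$. Let $H$ consist of the $f\in L^2(\R)$ with $\wh f$ supported in $[-1,1]$, normed by $\|f\|_H:=\|wf\|_2$. Let $Bf:=-f'-f/K$. On $H$, differentiation is convolution with a fixed Schwartz function, so $\|B\|\lesssim1$. Also $e^{tB}f=e^{-t/K}f(\cdot-t)$, which gives the second estimate. For a fixed nonzero Schwartz function $h\in H$,
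\[
\|h\|_H\le K^{-1/2}\|\jb{\cdot}^2h\|_2,\qquad\|e^{t_0B}h\|_H\ge e^{-1}K^{1/2}\|\jb{\cdot}^{-2}h\|_2,
\]
which gives the fourth.

For the third, let $\|f\|_H=1$. Then $|R(\mu,B)f|\le g:=k*|f|$, where $k(t):=\ind_{(0,\infty)}(t)e^{-t/K}$. Since $1/w\le1+K^{1/2}\jb{\cdot}^{-1}$, we have $|f|\le f_1+f_2$ with $\|f_1\|_2=1$ and $\|f_2\|_1\lesssim K^{1/2}$. As $\|k\|_1=K$, $\|k\|_2\le K^{1/2}$ and $\|k\|_\infty=1$, Young's inequality yields $\|g\|_2\lesssim K$ and $\|g\|_\infty\lesssim K^{1/2}$. Finally, $w\le1+K^{1/2}\jb{\cdot-t_0}^{-1}$, so $\|wg\|_2\lesssim K$.
\end{proof}

We turn to the second factor. Let $N=2^m$ and $I\subseteq\{n\in\Z\mid|n|<N\}$. Let $(e_n)_{n\in I}$ be the standard basis of $\C^I$, and set $\Theta e_n:=ne_n$. A \emph{chain of size $N$} is a family of normed spaces $E_k=(\C^I,\|\cdot\|_k)$, $0\le k\le m$, such that
\[
\|e^{it\Theta}c\|_k=\|c\|_k,\qquad1\le\|e_n\|_k\le2,\qquad\|c\|_{k+1}\le2\|c\|_k
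\]
for all $t\in\R$, $c\in\C^I$, $n\in I$ and all admissible $k$. Its \emph{gain} is $\sup_{c\ne0}\|c\|_m/\|c\|_0$. Averaging $e^{-int}e^{it\Theta}c$ over $t$ shows that $|c_n|\le\|c\|_k$. Bernstein's inequality for the polynomial $t\mapsto e^{it\Theta}c$ shows that $\|\Theta\|_{\La(E_k)}\le N$.

\begin{lemma}\label{lem:chain}
Let $N=2^m$.
\begin{enumerate}
\item For each Banach space $X$ there is a chain of size $N$, with gain at least $\kappa_X(N)^2/36$, whose members embed isometrically into $L^2(0,1;X)$.
\item Let $r\in(1,\infty)$ and $\delta:=|\frac1r-\frac1{r'}|$. There is a chain of size $N$, with $I=\{0,\ldots,N-1\}$, whose members are isometric to uniformly complemented subspaces of $L^r(0,1)$, and for which
\[
\|e_n\|_k=1,\qquad\|c\|_{k+1}\le2^\delta\|c\|_k,\qquad\|\ind\|_k\eqsim2^{k\delta}\|\ind\|_0.
\]
Here $\ind=(1,\ldots,1)$, and the constants depend only on $r$. In particular, the gain is $\gtrsim N^\delta$.
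\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\kappa:=\kappa_X(N)$ and $W:=\ell^2_N(X)$. Choose a unit vector $x^+\in W$ with $\|F_Nx^+\|\ge\kappa/2$. Since $F_N^{-1}x^+$ is a rearrangement of $F_Nx^+$, the unit vector $x^-:=F_N^{-1}x^+/\|F_Nx^+\|$ satisfies $\|F_Nx^-\|\le2/\kappa$. Let $u_n^\pm:=(x^\pm_{n+\nu})_{\nu=0}^{N-1}$, with indices taken modulo $N$. These are unit vectors in $W$, and
\[
\Big\|\sum_{n=0}^{N-1}e^{in\theta_j}u_n^\pm\Big\|_W=N\|(F_Nx^\pm)_j\|_X.
\]
For $I:=\{n\mid|n|<N\}$ and $c\in\C^I$, set
\[
\|c\|_\pm:=\Big\|\sum_{n\in I}c_ne^{in\cdot}u_n^\pm\Big\|_{L^2(\T;W)},\qquad\|c\|_k^2:=\|c\|_-^2+4^{k-m}\|c\|_+^2.
\]
This defines a chain whose members embed isometrically into $L^2(0,1;X)$. From $\|c\|_+\le\sum_n|c_n|\le2N\|c\|_-$ we get $\|c\|_0\le\sqrt5\|c\|_-$, while $\|c\|_m\ge\|c\|_+$. For $c_n=1-|n|/N$, Lemma \ref{lem:sample} gives
\[
\|c\|_-\le\sqrt N\|F_Nx^-\|\le2\sqrt N/\kappa,\qquad\|c\|_+\ge\tfrac14\sqrt N\|F_Nx^+\|\ge\sqrt N\kappa/8.
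\]
So the gain is at least $\kappa^2/(16\sqrt5)$.

(2) Here the norms follow the stages of the fast Fourier transform. Set
\[
f_{k,\nu}(\theta):=\sum_{n\equiv\nu\bmod2^k}c_ne^{in\theta},\qquad|c|_k:=\Big(\sum_{\nu=0}^{2^k-1}\|f_{k,\nu}\|_{L^r(\T)}^r\Big)^{1/r}.
\]
Write $f_{k,\nu}=g+h$ with $g=f_{k+1,\nu}$ and $h=f_{k+1,\nu+2^k}$. Translation by $\pi/2^k$ turns $g+h$ into a unimodular multiple of $g-h$. Hence
\[
\|f_{k,\nu}\|_r^r=\tfrac12\big(\|g+h\|_r^r+\|g-h\|_r^r\big).
\]
By Clarkson's inequalities, this is at least $2^{r-2}(\|g\|_r^r+\|h\|_r^r)$ if $r\le2$, and at most that quantity if $r\ge2$. Put $\|c\|_k:=|c|_k$ if $r\le2$, and $\|c\|_k:=|c|_{m-k}$ if $r>2$. In both cases $\|c\|_{k+1}\le2^\delta\|c\|_k$.

A Dirichlet kernel with $d$ terms has $L^r$ norm $\eqsim d^{1/r'}$. So $|\ind|_k\eqsim2^{k/r}2^{(m-k)/r'}$, which gives the claim about $\|\ind\|_k$. Finally, each $E_k$ is isometric to an $\ell^r$-sum of spaces $\operatorname{span}\{e^{ij\cdot}\mid0\le j<d\}\subseteq L^r(\T)$. These are uniformly complemented, by the theorem of M.~Riesz.
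\end{proof}

The following proposition combines the two factors.

\begin{proposition}\label{prop:block}
Let $r\in(1,\infty)$. Let $(E_k)_{k=0}^m$ be a chain of size $N=2^m$ with gain $\Lambda$, where $m$ exceeds a suitable absolute constant. Let $K\ge m^{16}$ and $t_0\in[\sqrt K,K]$. Then there exist a space $Z$ isometric to the $\ell^r$-sum of the $E_k$, a separable Hilbert space $H$, and $A\in\La(Z\otimes H)$ with the following properties. The constants depend only on $r$.
\begin{enumerate}
\item $\|A\|\lesssim N$.
\item $\|e^{tA}\|\lesssim N^2\jb{t}^2$ for $t\ge0$, and $\|e^{tA}\|\lesssim\jb{t}^2$ for $0\le t\le K^{1/4}$.
\item $\|R(\lambda,A)\|\lesssim K$ for $\lambda\in\overline{\C_+}$, and $\|R(\lambda,A)\|\lesssim1$ if also $|\lambda|\le N$.
\item $\|e^{t_0A}\|\gtrsim\Lambda K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v_k:=k+1$ for $k<m$, and $v_m:=1$. Let $Z:=(\C^I)^{m+1}$ and $V:=\C^{m+1}$, with norms
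\[
\|z\|_Z:=\Big(\sum_{k=0}^mv_k^r\|z_k\|_k^r\Big)^{1/r},\qquad\|z\|_V:=\Big(\sum_{k=0}^mv_k^r|z_k|^r\Big)^{1/r}.
\]
For $n\in I$, the map $\pi_n:Z\to V$ that takes the $n$-th coordinate of each $z_k$ has norm at most $1$. The map $\iota_n:V\to Z$, $\iota_nz:=(z_ke_n)_k$, has norm at most $2$. On both $Z$ and $V$, define
\[
(Qz)_0:=-z_0,\qquad(Qz)_k:=z_{k-1}-z_k\quad(0<k<m),\qquad(Qz)_m:=z_{m-1}.
\]
Then $\|Q\|\le5$ on both spaces.

On $V$, the operator $e^{uQ}$ maps the $k$-th basis vector to the distribution of $\min(k+\Pi_u,m)$. Let $Pz:=(0,\ldots,0,\sum_kz_k)$. Since $\sum_kv_k^{-r'}\lesssim1$, we have $\|z\|_{\ell^1}\lesssim\|z\|_V\le m\|z\|_{\ell^1}$. Moreover, $\Prob(\Pi_u<m)\le2^m\mathbb{E}\,2^{-\Pi_u}=2^me^{-u/2}$. Therefore
\begin{equation}\label{eq:absorb}
\|P\|_{\La(V)}\lesssim1,\qquad\|e^{uQ}-P\|_{\La(V)}\lesssim m\min(1,2^me^{-u/2})\quad(u\ge0).
\end{equation}

Take $H$ and $B$ from Lemma \ref{lem:hilbert}, let $\Theta$ act on each component of $Z$, and set
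\[
\varepsilon:=K^{-1/4},\qquad A:=\big(i(\Theta+3N)+\varepsilon Q\big)\otimes I+I\otimes B.
\]
Then (1) is clear. Since $\Theta$ and $Q$ commute, $e^{tA}=(e^{it(\Theta+3N)}e^{\varepsilon tQ})\otimes e^{tB}$. One has $\|e^{uQ}\|_{\La(Z)}\le e^{5u}$. Also, $e^{uQ}=\sum_n\iota_ne^{uQ}\pi_n$ and \eqref{eq:absorb} give $\|e^{uQ}\|_{\La(Z)}\lesssim Nm$. This proves (2).

For (3), consider $G:=\varepsilon Q\otimes I+I\otimes B$ on $V\otimes H$. The semigroup $e^{tG}$ decays exponentially, so for $\mu\in\overline{\C_+}$,
\[
R(\mu,G)=P\otimes R(\mu,B)+\int_0^\infty e^{-\mu t}(e^{\varepsilon tQ}-P)\otimes e^{tB}\,\ud t.
\]
By \eqref{eq:absorb} and Lemma \ref{lem:hilbert},
\[
\|R(\mu,G)\|\lesssim K+m(m/\varepsilon)^3=K+m^4K^{3/4}\le2K.
\]
Moreover, $\|G\|\le C_1$ for an absolute constant $C_1\ge1$, so $\|R(\mu,G)\|\le2/|\mu|$ if $|\mu|\ge2C_1$. Now
\[
R(\lambda,A)=\sum_{n\in I}(\iota_n\otimes I)R(\mu_n,G)(\pi_n\otimes I),\qquad\mu_n:=\lambda-i(n+3N).
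\]
At most $4C_1+1$ indices satisfy $|\mu_n|<2C_1$, and they contribute $\lesssim K$. The other indices contribute $\lesssim\log N\lesssim K$. If $|\lambda|\le N$, then $|\mu_n|\ge N\ge2C_1$ for all $n\in I$, and the whole sum is $\lesssim1$. This proves (3).

Finally, let $z:=(c,0,\ldots,0)$, where $\|c\|_0=1$ and $\|c\|_m=\Lambda$. The last component of $e^{\varepsilon t_0Q}z$ is $\Prob(\Pi_{\varepsilon t_0}\ge m)c$. This probability is at least $\frac12$, because $\varepsilon t_0\ge K^{1/4}\ge m^4$. So $\|e^{t_0A}\|\ge\frac12\Lambda\|e^{t_0B}\|\gtrsim\Lambda K$.
\end{proof}

For $M(s)=\jb{s}^\beta$, the next theorem is the second part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:lower}
Let $X$ be a Banach space, and let $M:[0,\infty)\to[1,\infty)$ be nondecreasing and satisfy \eqref{eq:M}. There exist a closed subspace $Y$ of $L^2(0,1;X)$ and a polynomially bounded $C_0$-semigroup on $Y$ satisfying \eqref{eq:resM} such that, for each $\sigma>0$,
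\[
\|T(t)\|_{\La(D_A(\sigma,1),Y)}\gtrsim\kappa_X(N_t)^2\,t\,N_t^{-\sigma}\quad(t\ge1).
\]
If $X=L^r(0,1)$ with $r\in(1,\infty)$, then one may take $Y=X$.
\end{theorem}

\begin{proof}
For general $X$ use the chains from Lemma \ref{lem:chain}(1), and set $r:=2$. For $X=L^r(0,1)$ use those from Lemma \ref{lem:chain}(2). In both cases the gain is $\gtrsim\kappa_X(N)^2$.

Since $M(N)\gtrsim N^\alpha$, Proposition \ref{prop:block} applies with $K=M(N)$, for all large $N\in\Dy$ and all integers $t_0\in[\sqrt K,K]$. It gives operators $A_{N,t_0}$ on spaces $Y_{N,t_0}$. Let $Y$ be the $\ell^r$-sum of all these spaces. By Section \ref{subsec:tensor}, $Y$ embeds isometrically into $L^2(0,1;X)$ in the first case. In the second case it is isomorphic to a complemented subspace of $L^r(0,1)$. So it suffices to study the diagonal semigroup on $Y$.

If $t\ge K^{1/4}$ then $N\lesssim t^{4/\alpha}$. Hence Proposition \ref{prop:block}(2) gives $\|T(t)\|\lesssim\jb{t}^{2+8/\alpha}$. Part (3) gives \eqref{eq:resM}, because $K\le M(|\lambda|)$ for $|\lambda|\ge N$. By part (1) and \eqref{eq:J}, $\|y\|_{D_A(\sigma,1)}\lesssim N^\sigma\|y\|$ for $y\in Y_{N,t_0}$.

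For each large integer $t$ one has $t\le M(N_t)\le t^2$, so the block $Y_{N_t,t}$ occurs in $Y$. Part (4) now gives the lower bound for such $t$. It extends to all $t\ge1$, since $T(t')=T(t'-t)T(t)$ for a large integer $t'\ge t$ with $t'-t$ bounded.
\end{proof}

\begin{remark}\label{rem:q}
Let $X=L^r(0,1)$, $M(s)=\jb{s}^\beta$ and $\tau=\beta+|\frac1r-\frac1{r'}|$. For a large integer $t$, there are $\eqsim\log t$ numbers $N\in\Dy$ with $t\le M(N)\le t^2$. For each of them choose $y_N\in Y_{N,t}$ with $\|y_N\|=N^{-\tau}$ and $\|T(t)y_N\|\gtrsim1$, and let $y:=\sum_Ny_N$. Then $\|T(t)y\|\gtrsim\log(t)^{1/r}$, whereas $\|y\|_{D_A(\tau,q)}\lesssim\log(t)^{1/q}$ by \eqref{eq:J}. So $\|T(t)\|_{\La(D_A(\tau,q),X)}$ is unbounded if $q>r$.
\end{remark}

\section{Growth at the endpoint}\label{sec:end}

In this section $p\in[1,2]$, $\delta:=\frac1p-\frac1{p'}$ and $\tau:=\beta+\delta$, and $l>\beta+1$ is an integer. We begin with the upper bounds.

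\begin{proof}[Proof of Theorem \ref{thm:end}(1)]
Proposition \ref{prop:master}, \eqref{eq:abp} and H\"older's inequality give
\begin{equation}\label{eq:endbasic}
\|T(t)y\|\lesssim\|\jb{\cdot}^\beta a_y\|_{L^p(\R)},\qquad\|\jb{\cdot}^\beta a_x\|_{L^p(I_N)}\lesssim N^\tau\Ka_l(N,x)
\end{equation}
for $t\ge1$, $y\in D(A^l)$ and $x\in X$. Choose $\omega>0$ with $\|T(t)\|\lesssim e^{\omega t}$. Let $L$ be the least element of $\Dy$ with $L^\tau\ge e^{\omega t}$, so that $\log L\eqsim t$.

Let $x\in D_A(\tau,\infty)$. By \eqref{eq:K}, there is a $y\in D(A^l)$ with
\[
\|x-y\|+L^{-l}\|y\|_{D(A^l)}\lesssim L^{-\tau}\|x\|_{D_A(\tau,\infty)}.
\]
Use $a_y\le a_x+a_{x-y}$ on $[-L,L]$. Then \eqref{eq:endbasic} yields
\begin{align*}
\|T(t)x\|&\lesssim e^{\omega t}\|x-y\|+\|\jb{\cdot}^\beta a_x\|_{L^p(-L,L)}+\sum_{N\le L}N^\tau\|x-y\|+\sum_{N>L}N^{\tau-l}\|y\|_{D(A^l)}\\
&\lesssim\|x\|_{D_A(\tau,\infty)}+\|\jb{\cdot}^\beta a_x\|_{L^p(-L,L)}.
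\end{align*}
There are $\lesssim t$ numbers $N\in\Dy$ with $N\le L$. So by \eqref{eq:endbasic}, \eqref{eq:K} and H\"older's inequality, the last term is $\lesssim t^{1/p-1/q}\|x\|_{D_A(\tau,q)}$. By Lemma \ref{lem:ab} with $r=p'$ and $v=1$, the same term is at most
\[
\|\jb{\cdot}^{-\delta}\|_{L^{1/\delta}(-L,L)}\|\jb{\cdot}^\tau a_x\|_{L^{p'}(\R)}\lesssim t^\delta\|x\|_{D((-A)^\tau)}.
\]
This proves \eqref{eq:end}.

If $X$ has Hardy--Littlewood cotype $p'$, then \eqref{eq:HL} and Lemma \ref{lem:ab} give $\|\jb{\cdot}^{-\delta}b_{x^*}\|_{L^p}\lesssim\|x^*\|$. Hence Proposition \ref{prop:master} and \eqref{eq:abp} yield
\[
\|T(t)x\|\lesssim\|\jb{\cdot}^\tau a_x\|_{L^{p'}(\R)}\lesssim\Big(\sum_{N\in\Dy}\big(N^\tau\Ka_l(N,x)\big)^{p'}\Big)^{1/p'}\eqsim\|x\|_{D_A(\tau,p')}
\]
for $x\in D(A^l)$, and this suffices.
\end{proof}

To reverse these inequalities, about $t$ dyadic frequency ranges must be amplified at the same time $t$. This calls for a different block.

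\begin{proof}[Proof of Theorem \ref{thm:end}(2)]
\emph{The blocks.} Let $m$ be large in terms of $\beta$, let $N:=2^m$, and let $I:=\{N+1,\ldots,N+N^2\}$. Again set $\Theta e_n:=ne_n$ on $\C^I$. For $0\le k\le2m$, divide $I$ into $2^k$ intervals of equal length. Let $\|c\|_k$ be the $\ell^p$ norm of the $\ell^{p'}$ norms of $c$ on these intervals. Then
\[
\|c\|_0=\|c\|_{\ell^{p'}},\qquad\|c\|_{2m}=\|c\|_{\ell^p},\qquad\|c\|_k\le\|c\|_{k+1}\le2\|c\|_k.
\]
Let $X_m:=(\C^I)^{m^2+1}$, with norm
\[
\|z\|:=\Big(\frac1m\sum_{\nu=0}^{m^2}\big\|\Theta^{\beta\nu/m^2}z_\nu\big\|_{\lfloor2\nu/m\rfloor}^p\Big)^{1/p}.
\]
Let $Sz:=(0,z_0,\ldots,z_{m^2-1})$, and set $A_m:=i\Theta+m(S-1)$. After a rescaling of the coordinates, the $\ell^p$-sum of the $X_m$ is a coordinate subspace of $\ell^p(\ell^{p'})$, hence complemented. So it suffices to study the direct sum $A$ of the $A_m$.

Since $n\le2^{3m}$ on $I$, one has $\|S^j\|\le2e^{\gamma j/m}$ with $\gamma:=(3\beta+2)\log2$. Therefore
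\[
\|e^{tA_m}\|\le2\exp\big(mt(e^{\gamma/m}-1)\big)\le2\exp(te^\gamma)\quad(t\ge0),
\]
and $A$ generates a $C_0$-semigroup.

\emph{The resolvent.} Let $\lambda\in\overline{\C_+}$ and $\xi:=\Imag\lambda$. Then
\[
R(\lambda,A_m)=\sum_{j=0}^{m^2}m^jS^j(\lambda+m-i\Theta)^{-j-1}.
\]
If $|\xi|\le N/2$, then $\|(\lambda+m-i\Theta)^{-1}\|\le2/N$. Since $m\|S\|\le N/4$, we get $\|R(\lambda,A_m)\|\le4/N$.

Now let $|\xi|>N/2$. The term with $j=0$ has norm at most $1/m$. On vectors with the single frequency $n$, the operator $S^j$ has norm at most $n^{\beta j/m^2}$. So the $j$-th term has norm at most $s_j/m$, where
\[
s_j:=\sum_{n\in I}n^{\beta j/m^2}\Big(1+\frac{(n-\xi)^2}{m^2}\Big)^{-(j+1)/2}.
\]
For $1\le j\le m^2/4$ one has $s_j\lesssim mN^{3\beta/4}$. These terms contribute $\lesssim m^2N^{3\beta/4}\lesssim\jb{\xi}^\beta$ in total.

For $j>m^2/4$ we use $n\le\jb{\xi}\jb{n-\xi}$ and $(1+y^2/m^2)^{-m^2/8}\lesssim\jb{y}^{-\beta-2}$. The latter bound is uniform in large $m$, because its left-hand side decreases in $m$. It follows that $s_j\lesssim\jb{\xi}^{\beta j/m^2}$. As $\jb{\xi}\ge2^{m/2}$, these terms contribute
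\[
\lesssim\jb{\xi}^\beta\frac1m\sum_{k=0}^\infty2^{-\beta k/(2m)}\lesssim\jb{\xi}^\beta.
\]
So $A$ satisfies \eqref{eq:res}.

\emph{The lower bounds.} Let $c_n:=n^{-\beta-1/p}$ for $n\in I$. Define $z\in X_m$ by $z_\nu:=c$ for $\nu<m$, and $z_\nu:=0$ otherwise. Then
\[
(e^{mA_m}z)_\nu=\Prob(\nu-m<\Pi_{m^2}\le\nu)\,e^{im\Theta}c.
\]
Let $m^2-m\le\nu\le m^2$. By the central limit theorem, this probability is $\gtrsim1$. Moreover, $\lfloor2\nu/m\rfloor\ge2m-2$ and $n^{\beta\nu/m^2}\ge2^{-3\beta}n^\beta$. Hence
\[
\|T(m)z\|\gtrsim\|\Theta^\beta c\|_{\ell^p}\eqsim m^{1/p}.
\]

On the other hand, a vector whose first $m$ components equal $c'\in\C^I$, and whose other components vanish, has norm $\lesssim\|c'\|_{\ell^{p'}}$. Write $-A_m=-i\Theta(1+U)$, where $U:=m(S-1)(i\Theta)^{-1}$ commutes with $\Theta$ and $\|U\|\le\frac12$. On each eigenspace of $\Theta$, the binomial series gives $(-A_m)^\tau=(1+U)^\tau(-i\Theta)^\tau$. Thus
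\[
\|(-A)^\tau z\|\lesssim\|\Theta^\tau c\|_{\ell^{p'}}=\|(n^{-1/p'})_{n\in I}\|_{\ell^{p'}}\lesssim m^{1/p'}.
\]
For $L\in\Dy$, let $z^L$ be the part of $z$ with frequencies $n\in(L/2,L]$. Then $\|z^L\|\lesssim L^{-\tau}$ and $\|A^lz^L\|\lesssim L^{l-\tau}$. Only $\lesssim m$ of these parts are nonzero, so $\|z\|_{D_A(\tau,q)}\lesssim m^{1/q}$ by \eqref{eq:J}.

This reverses \eqref{eq:end} for all large integers $t=m$. The semigroup property then does so for all $t\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lr}]
By Remark \ref{rem:example}, $\kappa_{L^r}(s)^2\eqsim s^{|1/r-1/r'|}$. So Theorem \ref{thm:main} shows that the estimate fails for $\sigma<\tau$, and that it holds for $\sigma\ge\tau$ if $\rho>0$. Now let $\rho=0$. Theorem \ref{thm:end}(1) with $p=\min(r,r')$ gives the estimate on $D_A(\tau,r)$. This space contains $D_A(\sigma,q)$ if $\sigma>\tau$, or if $\sigma=\tau$ and $q\le r$. Remark \ref{rem:q} excludes the remaining case.
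\end{proof}

\section{Bounded semigroups and bounded resolvents}\label{sec:bounded}

Suppose that $X$ has Fourier type $p$ and that the resolvent is bounded on $\C_+$. Weis and Wrobel \cite{WW} proved that orbits starting in $D((-A)^{1/p-1/p'})$ then decay exponentially. The chains from Lemma \ref{lem:chain}(2) show that neither this exponent nor \eqref{eq:BD} can be improved on $L^r$.

\begin{theorem}\label{thm:bounded}
Let $r\in(1,\infty)\setminus\{2\}$ and $\delta:=|\frac1r-\frac1{r'}|$.
\begin{enumerate}
\item For each $\beta>0$ there is a bounded $C_0$-semigroup on $L^r(0,1)$ satisfying \eqref{eq:res} such that, for each $\sigma>0$,
\[
\|T(t)(-A)^{-\sigma}\|\gtrsim(\log(t)/t)^{\sigma/\beta}\quad(t\ge2).
\]
\item For each $\sigma\in(0,\delta)$ there is a $C_0$-semigroup on $L^r(0,1)$, with resolvent bounded on $\overline{\C_+}$, such that $\|T(t)(-A)^{-\sigma}\|$ grows exponentially.
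\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta\in(0,\delta]$, $K\ge1$ and $N=2^m$, and take the chain from Lemma \ref{lem:chain}(2). Norm $(\C^I)^{m+1}$ by $\|z\|^r:=\sum_{k=0}^m2^{-k\theta r}\|z_k\|_k^r$. The right shift $S$ has norm at most $2^{\delta-\theta}$. On vectors with a single frequency, $S^j$ has norm at most $2^{-j\theta}$. Set $A_m:=i(\Theta+3N)+(S-1)/K$. Then $\|A_m\|\lesssim N$ and $\|e^{tA_m}\|\le\exp((2^{\delta-\theta}-1)t/K)$. For $\lambda\in\overline{\C_+}$,
\[
R(\lambda,A_m)=K\sum_{j=0}^mS^j\big(1+K(\lambda-i(\Theta+3N))\big)^{-j-1}.
\]
The $j$-th term has norm at most
\[
K2^{-j\theta}\sum_{n\in I}|1+K(\lambda-i(n+3N))|^{-j-1}.
\]
This is $\lesssim K2^{-j\theta}$ for $j\ge1$, and it is at most $2^{-j\theta}$ for all $j\ge0$ if $|\lambda|\le N$. The term with $j=0$ always has norm at most $K$, since $e^{it\Theta}$ is isometric. Hence $\|R(\lambda,A_m)\|\lesssim K$, and $\|R(\lambda,A_m)\|\lesssim1$ for $|\lambda|\le N$. Let $A$ be the $\ell^r$-sum of the $A_m$, transferred to $L^r(0,1)$ as in Section \ref{subsec:tensor}. By \eqref{eq:incl} and \eqref{eq:J}, $\|(-A)^\sigma z\|\lesssim N^\sigma\|z\|$ on the $m$-th block.

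For (1), take $\theta=\delta$ and $K=N^\beta$. Then the semigroup is bounded and \eqref{eq:res} holds. Let $z:=(\ind,\ldots,\ind)$; its components make comparable contributions to $\|z\|$. One has
\[
\|(e^{tA_m}z)_k\|_k=\Prob(\Pi_{t/K}\le k)\|\ind\|_k.
\]
By Markov's inequality, this probability is at least $\frac12$ if $t\le Km/4$ and $k\ge m/2$. So $\|T(t)(-A)^{-\sigma}\|\gtrsim N^{-\sigma}$ whenever $t\le mN^\beta/4$. The least such $N$ satisfies $N^\beta\eqsim t/\log t$.

For (2), take $\theta=(\delta-\sigma)/2$, $K=1$ and $z:=(\ind,0,\ldots,0)$. The last component of $e^{mA_m}z$ shows that
\[
\|T(m)(-A)^{-\sigma}\|\gtrsim\Prob(\Pi_m=m)N^{\delta-\theta-\sigma}\eqsim m^{-1/2}2^{m\theta}.\qedhere
\]
\end{proof}

\end{document}
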